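\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{reduction}{Reduction of States}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\Her}{\mathrm H}
\newcommand{\I}{\mathrm i}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Ared}{\A_{\mu\textup{-red}}}
\newcommand{\Em}{\mathcal E_\mu}
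\newcommand{\Km}{\mathcal K_\mu}
\newcommand{\Nm}{\mathcal N_\mu}
\newcommand{\Pm}{\mathcal P_\mu}
\newcommand{\Qm}{\mathcal Q_\mu}
\newcommand{\Rm}{\mathcal R_\mu}
\newcommand{\Vm}{\mathcal V_\mu}
\newcommand{\Zm}{\mathcal Z_\mu}
\newcommand{\Om}{\mathcal O_\mu}
\newcommand{\Smooth}{\mathcal C^\infty}

\title{Symmetry Reduction of States for Arbitrary Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmitt and Sch\"otz determined the states on the reduction of an ordered $^*$-algebra with Poisson bracket by a commutative Lie algebra. They assume a regular momentum, and they lift states to the unreduced algebra by means of an averaging operator. We extend their theorem to all real Lie algebras, replace the averaging operator by a necessary and sufficient condition, and derive regularity from a compatibility between bracket and order. Counterexamples show that there is no version without any hypothesis. We then treat three classes of examples. On Poisson manifolds, states lift for all actions of a group if and only if the coadjoint orbit is the zero set of an invariant smooth function. On simple operator algebras with a locally finite action, they lift if and only if the action is of compact type. On polynomial algebras they lift for all linear actions of reductive groups at invariant momenta.
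\end{abstract}

\tableofcontents

\section{Introduction}

A Hamiltonian system with symmetry is reduced by fixing the value $\mu$ of the momentum map $\J$ and keeping only what is invariant. For Poisson manifolds this can be done with points or, dually, with functions, and for any Lie group \cite{ACG,OR,SW}. The second form carries over to non-commutative algebras of observables, see e.g.\ \cite{BHW,GW,Lan}. Schmitt and Sch\"otz \cite{SS1} added a third level, that of states. They work with representable Poisson $^*$-algebras $\A$, which are ordered $^*$-algebras with a Poisson bracket and enough states. Both the smooth functions on a Poisson manifold and algebras of unbounded operators are of this kind.

Their main result \cite[Thms.~3.11, 3.19, 3.24]{SS1} identifies the states on the reduced algebra $\Ared$ with the states on the algebra $\A^\g$ of invariants in which $\J$ has the value $\mu$ with variance zero, and it lifts these states to $\A$. It rests on four hypotheses: the Lie algebra $\g$ is commutative; Poisson-commuting elements commute; $\mu$ is regular, meaning that a certain vanishing ideal is a Poisson ideal; and, for the lift, there is an averaging operator $\A\to\A^\g$. The sequel \cite{SS2} deals with one-dimensional Lie algebras.

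This article determines what remains true without these hypotheses. For non-commutative $\g$ the constraints $\J(\xi)-\mu(\xi)$ are not invariant, so a state on $\A^\g$ cannot measure their variance. We therefore consider \emph{Dirac states} on $\A$, in which the constraints hold exactly, and \emph{asymptotic Dirac states} on $\A^\g$, which are limits of states on $\A$ along which the constraints tend to zero. For commutative $\g$ we recover the reduced algebra of \cite{SS1}. The precise definitions are in Section~\ref{sec:general}, where we prove:

\begin{reduction}
Let $\A$ be a representable Poisson $^*$-algebra with a momentum map for an arbitrary real Lie algebra $\g$, and let $\mu\in\g^*$.
\begin{enumerate}
\item The reduction $\Ared$ exists, and pullback maps its states injectively to asymptotic Dirac states. This map is bijective if and only if $\mu$ is regular.
\item An asymptotic Dirac state is the restriction of a Dirac state on $\A$ if and only if it is tight. All of them are tight if every Hermitian element of $\A$ has an invariant upper bound. This is automatic for bounded observables and for actions of compact type.
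\item If $\A$ is geometric and all asymptotic Dirac states are tight, then $\mu$ is regular.
\end{enumerate}
\end{reduction}

Parts (i) and (ii) follow from the definitions by standard convexity arguments. The main point of the general theory is (iii). Being geometric is a property of $\A$ alone. It holds for all Poisson manifolds and all real affine Poisson varieties. For bounded observables it reduces to Fermat's rule: the Poisson brackets of an observable vanish at every classical point where that observable is minimal. In \cite[Sec.~3.1]{SS1} no compatibility between bracket and order is imposed, because none seemed to hold for smooth functions. Fermat's rule is such a compatibility. As a consequence, for bounded observables obeying this rule, and for actions of compact type on geometric algebras or operator algebras, the states on $\Ared$ are exactly the reductions of Dirac states, whatever $\g$ and $\mu$ are.

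Section~\ref{sec:manifolds} treats Poisson manifolds, where $\Ared$ is the universal reduction of Arms, Cushman and Gotay \cite{ACG}. In \cite{SS1} states are lifted for proper actions of commutative groups. We prove that they lift for \emph{all} Hamiltonian actions of a connected group $G$ if and only if the coadjoint orbit of $\mu$ is the zero set of an invariant smooth function. They lift for all proper actions if and only if this orbit is closed. So for commutative $G$ they always lift, even though an averaging operator need not exist. The multiplicative states on the invariant functions have been determined for proper actions by Lerman \cite{Ler}.

Section~\ref{sec:operators} treats operator algebras. For a locally finite action on a simple algebra such as the Weyl algebra, compact type is also necessary for lifting. Moreover, reduction always amounts to restricting to fixed vectors if and only if $G$ has Kazhdan's property (T), and the translation example of \cite[Sec.~5]{SS1} extends to a unimodular group if and only if this group is amenable. These last two statements rest on the spectral criterion of Bekka, Cherix and Jolissaint \cite{BCJ}. The role of amenability in quantum reduction was observed by Landsman \cite{Lan} and by Giulini and Marolf \cite{GM}.

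Section~\ref{sec:polynomials} treats polynomial algebras. We lift states for linear actions of non-compact reductive groups, where the quantum analogue fails. We also give two examples of momenta that are not regular, one of them on a smooth affine symplectic variety. They show that neither assumption in (iii) can be dropped. In particular, the bijection of \cite{SS1} is false without any hypothesis, already for $\g=\RR$.

\section{Notation and Preliminaries}\label{sec:prelim}

We use the terminology of \cite{SS1} and recall what is needed.

\subsection{Ordered $^*$-Algebras}\label{sec:ordered}

All $^*$-algebras are complex and unital, and the zero algebra is allowed. We write $\A_\Her$ for the Hermitian elements of $\A$. A \emph{quadratic module} is a subset of $\A_\Her$ that contains $1$ and is stable under sums and under $a\mapsto d^*ad$ for $d\in\A$. An \emph{ordered $^*$-algebra} has a partial order on $\A_\Her$ defined by a quadratic module $\A_\Her^+$. A \emph{state} is a Hermitian linear functional $\omega$ with $\omega(1)=1$ and $\omega\ge0$ on $\A^+_\Her$. It satisfies $|\omega(a^*b)|^2\le\omega(a^*a)\,\omega(b^*b)$, so $\{a\mid\omega(a^*a)=0\}$ is a left ideal contained in $\ker\omega$. The order is \emph{induced by states} if $a\ge0$ whenever $\omega(a)\ge0$ for all states $\omega$. The states then separate the elements of $\A$.

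Put $(d\triangleright\omega)(a)=\omega(d^*ad)$. A set $S$ of states is \emph{stable} if $d\triangleright\omega\in S$ for all $\omega\in S$ and $d\in \A$ with $\omega(d^*d)=1$. In that case $\ker S=\bigcap_{\omega\in S}\ker\omega$ is a $^*$-ideal. We order $\A/\ker S$ by declaring $[a]\ge0$ if $\omega(a)\ge0$ for all $\omega\in S$. This gives an ordered $^*$-algebra whose order is induced by states \cite[Prop.~2.1]{SS1}.

A unital $^*$-subalgebra $\B\subseteq\A$ is \emph{cofinal} if every $a\in\A_\Her$ has an upper bound in $\B_\Her$. If $\CC 1$ is cofinal, then $\A$ is called \emph{Archimedean}.

\subsection{Poisson Brackets and Momentum Maps}

A \emph{representable Poisson $^*$-algebra} is an ordered $^*$-algebra whose order is induced by states, with a Lie bracket $\{\cdot,\cdot\}$ that is a derivation in each argument and satisfies $\{a,b\}^*=\{a^*,b^*\}$. A \emph{morphism} is a positive unital $^*$-homomorphism that preserves brackets. We write $[a,b]=ab-ba$ and speak of a \emph{commutator bracket} if $\{a,b\}=[a,b]/(\I\hbar)$ for some real $\hbar\ne0$. The following identity is due to Farkas and Letzter \cite{FL}.

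\begin{lemma}\label{lem:FL}
For all $a,b,c,d,x\in\A$ one has $\{a,b\}\,x\,[c,d]=[a,b]\,x\,\{c,d\}$.
\end{lemma}
\begin{proof}
Expand $\{ac,bd\}$ by the Leibniz rule, once starting with the first argument and once with the second. The difference gives $\{a,b\}[c,d]=[a,b]\{c,d\}$. Now replace $d$ by $xd$ and subtract $\{a,b\}[c,x]d=[a,b]\{c,x\}d$.
\end{proof}

A \emph{momentum map} is a morphism of real Lie algebras $\J\colon\g\to\A_\Her$. It lets $\xi\in\g$ act by the derivation $\{\cdot,\J(\xi)\}$. For a subalgebra $\mathfrak h\subseteq\g$, the $\mathfrak h$-invariant elements form a representable Poisson $^*$-algebra $\A^{\mathfrak h}$. An \emph{averaging operator} is a positive Hermitian linear projection $a\mapsto a_\av$ onto $\A^\g$. The action is \emph{locally finite} if every $a\in\A_\Her$ lies in a finite-dimensional $\g$-stable subspace $V\subseteq\A_\Her$. It is of \emph{compact type} if, in addition, $V$ can be chosen to have a scalar product for which $\g$ acts by skew-symmetric maps. Locally finite actions of compact groups are of compact type. The order is not required to be invariant.

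\section{Reduction of Representable Poisson $^*$-Algebras}\label{sec:general}

Throughout this section $\A$ is a representable Poisson $^*$-algebra, $\J$ is a momentum map for an arbitrary real Lie algebra $\g$ with centre $\z$, and $\mu\in\g^*$. We abbreviate $\B=\A^\g$.

\subsection{Symmetry Reduction}

Extend $\J$ and $\mu$ to $\g_\CC$ and fix a complex subspace $\p\subseteq\g_\CC$. The \emph{constraints} are
\[
c_\xi=\J(\xi)-\mu(\xi)1,\qquad \xi\in\p .
\]
Unless stated otherwise, later sections use $\p=\g_\CC$. For a commutator bracket this choice can only be satisfied if $\mu$ vanishes on $[\g,\g]$. Other momenta need a polarization $\p$, as in Example~\ref{ex:highest}. We define
\begin{align*}
\Km&=\B\cap\sum\nolimits_{\xi\in\p}\A^{\z}c_\xi,\\
\Nm&=\operatorname{span}\{\,c_\xi d,\ kd\mid \xi\in\p,\ k\in\Km,\ d\in\B\,\},\\
\Pm&=\{\,l_1^*l_1+\dots+l_n^*l_n\mid n\ge0,\ l_1,\dots,l_n\in\Nm\,\},\\
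\Qm&=\{\,b\in\B_\Her\mid b+h\ge0\text{ in }\A\text{ for some }h\in\Pm\,\}.
\end{align*}
Here $\Km$ consists of invariant consequences of the constraints, as in algebraic Hamiltonian reduction. Its coefficients are taken from $\A^\z$, which contains $\B$ and $\J(\g)$ and equals $\B$ for commutative $\g$. Since $\Nm\B\subseteq\Nm$, the set $\Qm$ is a quadratic module of $\B$. It contains $\B_\Her^+$, and it contains $-k^*k$ for all $k\in\Km$.

\begin{definition}
A \emph{Dirac state} is a state $\omega$ on $\A$ with $\omega(d^*c_\xi^*c_\xi d)=0$ for all $\xi\in\p$ and $d\in\B$. An \emph{asymptotic Dirac state} is a state on $\B$ that is non-negative on $\Qm$. We write $\Em$ for the set of the latter, and put
\[
\Rm=\{\,b\in\B_\Her\mid\rho(b)\ge0\text{ for all }\rho\in\Em\,\},\qquad\Vm=\ker\Em .
\]
The momentum $\mu$ is \emph{regular} if $\Vm$ is a Poisson ideal of $\B$.
\end{definition}

The term Dirac state is borrowed from Grundling and Hurst \cite{GH}. If Poisson-commuting elements commute, then $c_\xi d=dc_\xi$, and the condition is just $\omega(c_\xi^*c_\xi)=0$. In general a state $\omega$ is a Dirac state if and only if it vanishes on $\Pm$, because $\{a\mid\omega(a^*a)=0\}$ is a left ideal. Hence Dirac states restrict to elements of $\Em$. The set $\Em$ is stable and weak-$^*$ closed. Its name is justified by the next lemma.

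\begin{lemma}\label{lem:net}
A state $\rho$ on $\B$ lies in $\Em$ if and only if there is a net of states $\omega_i$ on $\A$ with $\omega_i(b)\to\rho(b)$ for all $b\in\B$ and $\omega_i(l^*l)\to0$ for all $l\in\Nm$.
\end{lemma}
\begin{proof}
The existence of such a net clearly implies $\rho\in\Em$. Conversely, let $\rho\in\Em$, $b_1,\dots,b_n\in\B_\Her$ and $h\in\Pm$. It suffices to show that $y=(\rho(b_1),\dots,\rho(b_n),0)$ lies in the closure of the non-empty convex set
\[
C=\{\,(\omega(b_1),\dots,\omega(b_n),\omega(h)+s)\mid \omega\text{ a state on }\A,\ s\ge0\,\}.
\]
Otherwise some affine function $\lambda_0+\sum_{j=1}^{n+1}\lambda_jx_j$ is non-negative on $C$ and negative at $y$. Letting $s\to\infty$ gives $\lambda_{n+1}\ge0$. Put $b=\lambda_0+\sum_{j=1}^n\lambda_jb_j$. As the order is induced by states, $b+\lambda_{n+1}h\ge0$. So $b\in\Qm$ and $\rho(b)<0$, a contradiction.
\end{proof}

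\begin{definition}
A morphism $\Phi$ from $\B$ to a representable Poisson $^*$-algebra is \emph{admissible} if it maps $\Qm$ to positive elements. The \emph{reduction} of $\A$ at $\mu$ is an admissible morphism $[\,\cdot\,]_\mu\colon\B\to\Ared$ through which every admissible morphism factors by a unique morphism. A state $\sigma$ on $\Ared$ is the \emph{reduction} of a state $\omega$ on $\A$ if $\sigma\circ[\,\cdot\,]_\mu=\omega|_\B$.
\end{definition}

\begin{theorem}\label{thm:existence}
The reduction exists, and $\sigma\mapsto\sigma\circ[\,\cdot\,]_\mu$ is an injection from its states to $\Em$. This map is bijective if and only if $\mu$ is regular. In that case $\Ared=\B/\Vm$, and its positive elements are the classes of elements of $\Rm$.
\end{theorem}
\begin{proof}
Call a subset $S\subseteq\Em$ good if it is stable and $\ker S$ is a Poisson ideal. The union $S_\infty$ of all good sets is good. Let $\Ared=\B/\ker S_\infty$, ordered as in Section~\ref{sec:ordered} and with the induced bracket. The projection is admissible because $S_\infty\subseteq\Em$.

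Let $\Phi\colon\B\to\A'$ be admissible. The pullbacks of the states of $\A'$ form a stable subset of $\Em$ with kernel $\ker\Phi$. This set is good, so it is contained in $S_\infty$. Hence $\Phi$ factors uniquely through $\Ared$. The factor is positive because the order of $\A'$ is induced by states.

Applied to the projection itself, this shows that the states of $\Ared$ pull back into $S_\infty$. Conversely, every element of $S_\infty$ descends to a state on $\Ared$. Finally, as $\Em$ is stable, $S_\infty=\Em$ holds if and only if $\Vm$ is a Poisson ideal.
\end{proof}

For a commutator bracket every ideal is a Poisson ideal, so every momentum is regular.

\begin{proposition}\label{prop:compare}
Let $\g$ be commutative and $\p=\g_\CC$. Then $\Ared$ is the reduction defined in \cite[Def.~3.9]{SS1}. If Poisson-commuting elements commute, then $\Em$ is the set of states on $\B$ that vanish on all $c_\xi^2$ with $\xi\in\g$, and regularity has the same meaning as in \cite{SS1}.
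\end{proposition}
\begin{proof}
Now $\A^\z=\B$, so $\Nm$ is the $^*$-ideal of $\B$ generated by the constraints. Thus $\Em$ consists of the states vanishing on this ideal, and a morphism is admissible if and only if it annihilates the constraints. This is the universal property used in \cite{SS1}. If Poisson-commuting elements commute, then the constraints are central in $\B$, and the rest follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Lifting of States}

\begin{definition}
A state $\rho\in\Em$ is \emph{tight} if there is a function $r\colon\A_\Her\to\RR$ such that
\[
b+h+\sum\nolimits_j\lambda_ja_j\ge0\quad\Longrightarrow\quad\rho(b)+\sum\nolimits_j\lambda_j\,r(a_j)\ge0
\]
for all $b\in\B_\Her$, all $h\in\Pm$, and finitely many $a_j\in\A_\Her$ and $\lambda_j\ge0$.
\end{definition}

One can think of $r(a)$ as an a priori upper bound for the expectation value of $a$. No linearity is required of $r$. The first part of the next theorem is a form of the Bauer--Namioka extension theorem \cite[V.5.4]{Sch}.

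\begin{theorem}\label{thm:lifting}
A state $\rho\in\Em$ is the restriction of a Dirac state if and only if it is tight. All $\rho\in\Em$ are tight in each of the following cases:
\begin{enumerate}
\item $\B$ is cofinal in $\A$. This holds if $\A$ is Archimedean or if the action is of compact type.
\item $\g$ is commutative and there is an averaging operator.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\rho=\omega|_\B$ for a Dirac state $\omega$, take $r=\omega$. Conversely, given $r$, define for $a\in\A_\Her$
\[
s(a)=\inf\Big\{\rho(b)+\sum\nolimits_j\lambda_jr(a_j)\ \Big|\ a\le b+h+\sum\nolimits_j\lambda_ja_j\Big\},
\]
with $b,h,a_j,\lambda_j$ as in the definition. Then $-r(-a)\le s(a)\le r(a)$, and $s$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\omega\le s$. We have $s(-a)\le0$ for $a\ge0$, $s(h)\le0$ for $h\in\Pm$, and $s(\pm b)\le\pm\rho(b)$ for $b\in\B_\Her$. So the complex-linear extension of $\omega$ is a Dirac state that extends $\rho$.

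In case (i), choose $\beta(a)\in\B_\Her$ with $a\le\beta(a)$ and put $r(a)=\rho(\beta(a))$. This works because $b+h+\sum_j\lambda_ja_j\ge0$ implies $b+\sum_j\lambda_j\beta(a_j)\in\Qm$. Cofinality is clear for Archimedean $\A$. For an action of compact type, let $a\in V$ and let $v_1,\dots,v_n$ be an orthonormal basis of $V$. Each $\xi\in\g$ acts by $v_i\mapsto\sum_jm_{ij}v_j$ with $m_{ij}=-m_{ji}$. It therefore maps $\sum_iv_i^2$ to $\sum_{i,j}m_{ij}(v_jv_i+v_iv_j)=0$. Writing $a=\sum_it_iv_i$, we get $a\le\sum_i(t_i^2/4+v_i^2)\in\B_\Her$.

In case (ii), $\Pm\subseteq\B$ and $\rho$ vanishes on $\Pm$, so $r(a)=\rho(a_\av)$ works.
\end{proof}

Case (ii) is the lifting theorem of \cite{SS1}. Their description of $\Em$ by a variance also has a direct analogue.

\begin{corollary}
Let $\xi_1,\dots,\xi_n$ be a basis of $\g$ that is orthonormal for an invariant scalar product, let $\mu$ vanish on $[\g,\g]$, and let $\p=\g_\CC$. Assume that Poisson-commuting elements commute, and that $\B$ is cofinal or an averaging operator exists. Then $\Delta=\sum_jc_{\xi_j}^2$ lies in $\B$, the set $\Em$ consists of the states $\rho$ on $\B$ with $\rho(\Delta)=0$, and all of them are tight.
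\end{corollary}
\begin{proof}
We have $\{c_\xi,\J(\eta)\}=c_{[\xi,\eta]}$, so $\Delta$ is invariant by the computation above. Since $-\Delta\in\Qm$, every $\rho\in\Em$ vanishes on $\Delta$. Conversely, every state on $\B$ extends to $\A$, either by averaging or by Theorem~\ref{thm:lifting} for $\p=0$. If it vanishes on $\Delta$, then the extension is a Dirac state.
\end{proof}

\subsection{Regularity of Momenta}

Let $\mathcal C$ be the two-sided ideal of $\A$ generated by all commutators. Let $X$ be the space of multiplicative states on $\A$ with the weak-$^*$ topology. We regard its elements as the classical points of $\A$ and write $a(x)$ instead of $x(a)$.

\begin{definition}\label{def:geometric}
The algebra $\A$ is \emph{geometric} if the following hold.
\begin{enumerate}
\item[\textup{(G1)}] If $a\in\A_\Her$ is non-negative on $X$, then $\omega(a)\ge0$ for every state $\omega$ that vanishes on $\mathcal C$.
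\item[\textup{(G2)}] There is $u\in\A_\Her$ such that $\{x\in X\mid |u(x)|\le R\}$ is compact for every $R$.
\item[\textup{(G3)}] \emph{Fermat's rule:} if $a\in\A_\Her$ attains its minimum over $X$ at $x$, then $\{a,b\}(x)=0$ for all $b\in\A$.
\end{enumerate}
\end{definition}

Condition (G3) is an algebraic form of the tangency condition in Bony's theorem on flow-invariant sets \cite{Bon}.

\begin{example}\label{ex:geometric}
(a) For a Poisson manifold $M$, the algebra $\Smooth(M)$ with the pointwise order is geometric. Here $X=M$, there is a proper smooth function, and $\mathrm da$ vanishes at a minimum of $a$.

(b) The polynomial functions on a real algebraic set $Y\subseteq\RR^N$, with the pointwise order and any Poisson bracket, are geometric. Here $X=Y$, and $u$ is the squared norm. For Hermitian $b$, the derivation $\{\cdot,b\}$ lifts to a polynomial vector field on $\RR^N$ that preserves the ideal of $Y$. Along its integral curves the generators of this ideal satisfy a homogeneous linear system of differential equations. So the local flow preserves $Y$, which gives (G3).

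(c) For Archimedean $\A$, conditions (G1) and (G2) are automatic. Indeed, $X$ is compact, so $u=0$ will do. The sum of the GNS representations of all states acts by bounded operators, and the norm closure of its image is a $C^*$-algebra with the same states as $\A$. A state vanishing on $\mathcal C$ is therefore a probability measure on the characters of this $C^*$-algebra.
\end{example}

The proof of the next theorem has to do without Hamiltonian flows. It uses Lemma~\ref{lem:FL} to pass to classical points, and then a penalization argument of the kind familiar from viscosity solutions.

\begin{theorem}\label{thm:regular}
Let $\A$ be geometric. Assume that every element of $\B$ on which all Dirac states vanish lies in $\Vm$. This holds, for instance, if all $\rho\in\Em$ are tight. Then $\mu$ is regular.
\end{theorem}
\begin{proof}
Let $a\in\Vm$ and $b\in\B$ be Hermitian, and put $e=\{a,b\}\in\B_\Her$. We must show that $\omega(e)=0$ for every Dirac state $\omega$.

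Let $Z\subseteq X$ be the common zero set of the constraints. Its points are Dirac states, so $a$ vanishes on $Z$. Let $P$ be the set of finite sums of elements $c_\xi^*c_\xi$ with $\xi\in\p$, directed by $h\preceq h'$ if $h'-h\in P$. Note that $\{h,b\}=0$ for all $h\in P$.

\emph{Step 1: $e$ vanishes on $Z$.} Fix $z\in Z$ and put
\[
f=a+a^2+\big(e-e(z)\big)^2+\big(u-u(z)\big)^2 .
\]
The set $K=\{x\in X\mid f(x)\le0\}$ contains $z$. It is compact by (G2), because $a+a^2\ge-1/4$. For $h\in P$, the function $f+h$ vanishes at $z$ and is strictly positive outside $K$. It therefore attains its minimum over $X$ at some $x_h\in K$, and $h(x_h)\le-f(x_h)\le1/4$. Fermat's rule gives
\[
\{f,b\}(x_h)=\{f+h,b\}(x_h)=0 .
\]
Let $x\in K$ be a cluster point of the net $(x_h)_{h\in P}$. Then $\{f,b\}(x)=0$, and $h(x)\le1/4$ for all $h\in P$. As $P$ is a cone, this forces $x\in Z$. Hence $a(x)=0$, and $f(x)\le0$ shows that all three squares in $f$ vanish at $x$. By the Leibniz rule, so do their brackets with $b$. Thus $0=\{f,b\}(x)=e(x)=e(z)$.

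\emph{Step 2: a state $\omega'$ that vanishes on $\mathcal C$ and on $P$ satisfies $\omega'(e^2)=0$.} Put $g=1+u^2+e^2+eu^2e$, which equals $(1+u^2)(1+e^2)$ on $X$. For $\epsilon>0$, the subset of $X$ where $\epsilon g-e^2\le0$ is compact by (G2). By Step~1 it is disjoint from $Z$. It is therefore covered by the open sets $\{\epsilon g-e^2+h>0\}$ with $h\in P$, and these increase with $h$. So $\epsilon g-e^2+h\ge0$ on all of $X$ for some $h\in P$. By (G1), $\omega'(e^2)\le\epsilon\,\omega'(g)$. Now let $\epsilon\to0$.

\emph{Step 3.} Let $\omega$ be a Dirac state. The element $v=[a,b]$ lies in the $^*$-ideal $\Vm$. Hence $\omega(vv^*)=0$, and $\omega$ vanishes on $v\A$. Lemma~\ref{lem:FL} shows that $e\,\mathcal C\subseteq v\A$. Therefore the positive functional $e\triangleright\omega$ vanishes on $\mathcal C$. It also vanishes on $P$, because $e\in\B$. It is either zero or a multiple of a state, so Step~2 gives $\omega(e^4)=0$. Two applications of the Cauchy--Schwarz inequality yield $\omega(e)=0$.
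\end{proof}

Theorems~\ref{thm:existence}, \ref{thm:lifting} and \ref{thm:regular} prove the statement in the introduction. Together they give:

\begin{corollary}\label{cor:main}
Assume that $\A$ is geometric or has a commutator bracket, and that one of the two cases of Theorem~\ref{thm:lifting} applies. Then every Dirac state has a reduction, and every state on $\Ared$ is the reduction of a Dirac state. In particular, this holds for all $\g$, $\J$, $\mu$ and $\p$ if $\A$ is Archimedean and obeys Fermat's rule.
\end{corollary}

\section{Reduction of Poisson Manifolds}\label{sec:manifolds}

In this section $M$ is a second countable Poisson manifold, and $\A=\Smooth(M)$ has the pointwise order. A connected Lie group $G$ acts smoothly on $M$, and its infinitesimal action is induced by $\J$. We call $M$ a \emph{Hamiltonian $G$-manifold}. Then $\B$ consists of the $G$-invariant functions, and $\J$ can be viewed as an equivariant map $M\to\g^*$. Let $\Zm=\J^{-1}(\mu)$, and let $\Om$ be the coadjoint orbit of $\mu$. We allow any $\p$ with $\p+\overline\p=\g_\CC$, so that $\Zm$ is the common zero set of the constraints.

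As in \cite[Prop.~4.1]{SS1} we use cut-off functions. For $\epsilon>0$ choose a smooth $\beta_\epsilon\colon\RR\to\RR$ that vanishes on $[-\epsilon/2,\infty[$ and equals $1+y^2$ for $y\le-\epsilon$. Then
\begin{equation}\label{eq:beta}
y+\epsilon+\beta_\epsilon(y)^2\ge0\qquad\text{for all }y\in\RR .
\end{equation}

\begin{proposition}\label{prop:ACG}
One has $\Rm=\{f\in\B_\Her\mid f\ge0\text{ on }\Zm\}$, and $\mu$ is regular. Hence $\Ared$ is the algebra of restrictions of invariant functions to $\Zm$, with the pointwise order.
\end{proposition}
\begin{proof}
Evaluations at points of $\Zm$ are Dirac states, which gives ``$\subseteq$''. Let $f\in\B_\Her$ be non-negative on $\Zm$. Then $k=\beta_\epsilon\circ f$ is invariant and vanishes near $\Zm$. Let $c_1,\dots,c_n$ be the constraints for a basis of $\p$, and put $h=\sum_j|c_j|^2$. The functions $k\overline{c_j}/h$, extended by zero, lie in $\A^\z$, and $k=\sum_j(k\overline{c_j}/h)\,c_j$. So $k\in\Km$, and \eqref{eq:beta} gives $f+\epsilon\in\Qm$. As $\epsilon$ is arbitrary, $f\in\Rm$. Now $\Vm$ is the common kernel in $\B$ of the evaluations at points of $\Zm$, so Theorem~\ref{thm:regular} applies.
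\end{proof}

This is the reduced algebra of \cite{ACG}, where the Poisson ideal property is proved with flows. To lift its states, we adapt the classical argument by which positive functionals on all continuous functions have compact support. Say that a compact set $K\subseteq M$ \emph{carries} a state $\rho$ on $\B$ if $\rho(f)\ge0$ for all $f\in\B_\Her$ that are non-negative on $K$. In that case $\rho$ is given by a probability measure on $K$, by the theorems of Hahn--Banach and Riesz.

\begin{lemma}\label{lem:support}
Every state $\rho$ on $\B$ is carried by a compact set.
\end{lemma}
\begin{proof}
Suppose not, and exhaust $M$ by compact sets $K_n\subseteq\operatorname{int}K_{n+1}$. For each $n$ there are $f_n\in\B_\Her$ and $\epsilon_n>0$ with $f_n\ge0$ on $K_n$ and $\rho(f_n)<-\epsilon_n$. The invariant function $g_n=(\beta_{\epsilon_n}\circ f_n)^2$ vanishes on $K_n$, and $\rho(g_n)>0$ by \eqref{eq:beta}. The sum $g=\sum_ng_n/\rho(g_n)$ is locally finite, so $g\in\B$. But $\rho(g)\ge n$ for every $n$, which is absurd.
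\end{proof}

Applied to the trivial group, the lemma shows that the Dirac states are the compactly supported probability measures on $\Zm$. We say that \emph{states lift} if every state on $\Ared$ is the reduction of a Dirac state.

\begin{theorem}\label{thm:manifolds}
Fix a connected Lie group $G$ and $\mu\in\g^*$.
\begin{enumerate}
\item States lift for every Hamiltonian $G$-manifold if and only if $\Om$ is the zero set of a $G$-invariant smooth function on $\g^*$.
\item States lift for every Hamiltonian $G$-manifold with proper action if and only if $\Om$ is closed.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with an observation on zero sets. Let $F$ be a subset of a $G$-manifold, and suppose that for each $x\notin F$ some invariant smooth function vanishes on $F$ but not at $x$. Then $F$ is the zero set of a single invariant smooth function. Indeed, countably many such functions $u_n$ suffice, and $\sum_n\epsilon_n|u_n|^2$ is smooth if the $\epsilon_n>0$ decrease fast enough.

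\emph{Sufficiency.} In both cases $\Om$ is closed, and $\J^{-1}(\Om)=G\cdot\Zm$ is the zero set of some $v\in\B$. In (i) this is clear. In (ii) it follows from the observation and from the existence of invariant partitions of unity for proper actions \cite[Prop.~2.3.8]{OR}.

Let $\rho\in\Em$. By Proposition~\ref{prop:ACG}, $\rho(|v|^2)=0$. By Lemma~\ref{lem:support}, $\rho$ is given by a measure with compact support $K$, and so $K\subseteq\J^{-1}(\Om)$. Since $\Om$ is closed, the orbit map $G\to\Om$ is open. Hence $\J(K)\subseteq C\cdot\mu$ for some compact $C\subseteq G$. The set $K'=(C^{-1}\cdot K)\cap\Zm$ is compact and meets the orbit of every point of $K$. So $K'$ carries $\rho$. Thus $\rho$ is given by a probability measure on $K'\subseteq\Zm$, and this is a Dirac state.

\emph{Necessity if $\Om$ is not closed.} Let $M=\mathrm T^*G\cong G\times\g^*$. Left multiplication is free and proper and has the momentum map $\J(g,\eta)=\operatorname{Ad}^*_g\eta$. The invariant functions are the functions of $\eta$, and on $\Zm$ the variable $\eta$ runs through $\Om$. Choose $\nu\in\overline{\Om}\setminus\Om$. Evaluation at $\eta=\nu$ is a limit of evaluations at points of $\Zm$, so it lies in $\Em$. It annihilates the function $|\eta-\nu|^2$, which is strictly positive on $\Zm$. So it is not given by a probability measure on $\Zm$.

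\emph{Necessity in (i) if $\Om$ is closed.} Suppose that $\Om$ is not the zero set of an invariant smooth function. By the observation there is $\nu\notin\Om$ such that all invariant smooth functions on $\g^*$ take the same value at $\nu$ and at $\mu$. Let
\[
M=(\g^*\times\RR)\setminus(\Om\times\{0\}),
\]
with the Lie--Poisson structure and the coadjoint action on the first factor. The momentum map is the first projection, and $\Zm=\{\mu\}\times(\RR\setminus\{0\})$. For $f\in\B$ and $t\ne0$ we have $f(\nu,t)=f(\mu,t)$. Hence evaluation at $(\nu,0)$ is, on $\B$, the limit of the evaluations at $(\mu,t)$ for $t\to0$. So it lies in $\Em$. It annihilates the function $t^2$, which is strictly positive on $\Zm$, and therefore does not lift.
\end{proof}

The condition in (i) holds for all $\mu$ if $G$ is commutative or compact. It fails for $G=\mathrm{SL}_2(\RR)$ and $\mu=0$, where an invariant function vanishing at $0$ vanishes on the whole nilpotent cone. Even for $G=\RR$, the theorem cannot be obtained by averaging:

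\begin{example}
Let $M=\RR^2$ and $\J(1)=qp$, which generates $(q,p)\mapsto(\mathrm e^sq,\mathrm e^{-s}p)$. Suppose there is an averaging operator. Then $f\mapsto f_\av(x)$ is a state, hence a compactly supported measure $\nu_x$.

Let $Q$ be one of the two open quadrants on which $qp>0$. The function $g$ that equals $\mathrm e^{-1/(qp)}$ on $Q$ and $0$ elsewhere is smooth and invariant. For $x\in Q$ the integral of $(g-g(x))^2$ against $\nu_x$ is zero, so $\nu_x$ is concentrated on $Q$. If $f$ vanishes on $Q$, then $f_\av$ therefore vanishes on $Q$, and by continuity at $0$. So $\nu_0$ is supported in the closures of both quadrants, that is, at the origin.

Consequently $v=(q^2+p^2)_\av$ satisfies $v(0)=0$ and $v\ge2|qp|$. By invariance, the Taylor polynomial of $v$ of order two at $0$ is a multiple of $qp$. This is a contradiction.
\end{example}

\section{Reduction of Operator Algebras}\label{sec:operators}

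In this section all brackets are commutator brackets with $\hbar=1$. Every momentum is then regular, and the reduction is determined by $\Rm$.

\subsection{Locally Finite Actions}

The Weyl algebra has no eigenstate of a momentum operator \cite[Prop.~5.9]{SS1}. This is a special case of a converse to Theorem~\ref{thm:lifting}.

\begin{theorem}\label{thm:simple}
Let $\A$ be simple, let the action of $\g$ be locally finite, and assume $\Ared\ne0$. The following are equivalent:
\begin{enumerate}
\item Every state on $\Ared$ is the reduction of a Dirac state.
\item There is a Dirac state.
\item The action is of compact type.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. Let $\omega$ be a Dirac state, with GNS representation $\pi$ and cyclic vector $\Omega$. Then $\pi(c_\xi)\Omega=0$ for all $\xi\in\g$, and $\pi$ is injective because $\A$ is simple.

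Let $V\subseteq\A_\Her$ be finite-dimensional and $\g$-stable. There is a finite-dimensional subspace $W\subseteq\A$ such that no non-zero element of $V$ annihilates $E=\pi(W)\Omega$. By enlarging $W$ we may assume that it is $\g$-stable. Since $\pi(c_\xi w)\Omega=\pi([c_\xi,w])\Omega$, the symmetric operators $\pi(c_\xi)$ preserve $E$.

Let $\tau(a)$ be the trace of the compression of $\pi(a)$ to $E$. Then $\tau([a,c_\xi])=0$ for all $a\in\A$. So $(a,a')\mapsto\tau(aa'+a'a)$ is a scalar product on $V$ for which $\g$ acts by skew-symmetric maps.
\end{proof}

The theorem applies to the Weyl algebra with any momentum map of degree at most two. In that case compact type means that the corresponding group of affine symplectic transformations is relatively compact.

\subsection{Spectral Gaps and Property (T)}

Let $\A$ be a unital $^*$-algebra of adjointable operators on a pre-Hilbert space $\D$, with the operator order. Let $\D_\mu\subseteq\D$ be the common kernel of the constraints. Both $\D_\mu$ and its orthogonal complement $\D_\mu^\perp$ in $\D$ are stable under $\B$. For a single Hermitian constraint, the following is \cite[Prop.~3.1]{SS2}, and the proof is the same.

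\begin{proposition}\label{prop:gap}
Assume that $\D=\D_\mu\oplus\D_\mu^\perp$, and that some finite sum $h$ of elements $c_\xi^*c_\xi$ with $\xi\in\p$ satisfies $h\ge1$ on $\D_\mu^\perp$. Then
\begin{equation}\label{eq:dirac}
\Rm=\{\,b\in\B_\Her\mid b\ge0\text{ on }\D_\mu\,\}.
\end{equation}
\end{proposition}
\begin{proof}
Unit vectors in $\D_\mu$ define Dirac states, which gives ``$\subseteq$''. Let $b\ge0$ on $\D_\mu$. The operator $b+h+bhb$ preserves both summands. It equals $b$ on $\D_\mu$ and is at least $b+1+b^2\ge0$ on $\D_\mu^\perp$. So $b\in\Qm$.
\end{proof}

From now on $U$ is a strongly continuous unitary representation of a connected Lie group $G$. We assume that $\D$ is a dense space of smooth vectors and that $\J(\xi)=\I\,\mathrm dU(\xi)\in\A$.

\begin{example}\label{ex:highest}
Let $G$ be compact, and let $\D$ be spanned by finite-dimensional subrepresentations. Let $\p$ be a Borel subalgebra containing the Lie algebra $\mathfrak t$ of a maximal torus. Let $\mu$ vanish on the root spaces, and let $\lambda=-\I\mu|_{\mathfrak t}$ be a dominant weight of $G$. Then $\D_\mu$ is the space of highest weight vectors of weight $\lambda$.

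Normalize a basis of $\mathfrak t$ and the positive root vectors as in the Casimir element, and put $h=\sum_jc_{\xi_j}^2+2\sum_{\alpha>0}c_{E_\alpha}^*c_{E_\alpha}$. On vectors of weight $\lambda'$ in an irreducible representation of highest weight $\Lambda$, the operator $h$ acts as the scalar
\[
|\lambda'-\lambda|^2+\big(|\Lambda+\delta|^2-|\lambda'+\delta|^2\big),
\]
where $\delta$ is the half-sum of the positive roots. Both terms are non-negative and the weight lattice is discrete, so the non-zero values stay away from $0$. Hence \eqref{eq:dirac} holds, and $\Ared$ is the image of $\B$ on the multiplicity space of $\lambda$.
\end{example}

Recall that unit vectors $\psi_n$ are \emph{almost invariant} if $\|U(g)\psi_n-\psi_n\|\to0$ uniformly on compact sets. The group $G$ has \emph{property (T)} if every unitary representation with almost invariant vectors has a non-zero fixed vector. The next lemma is essentially contained in \cite{BCJ}. Let $\xi_1,\dots,\xi_m$ be a basis of $\g$, and let $\mathcal U_0(\g)$ be the augmentation ideal of the complex enveloping algebra $\mathcal U(\g)$.

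\begin{lemma}\label{lem:almost}
If $U$ has no almost invariant vectors, then $-\sum_j\mathrm dU(\xi_j)^2\ge\gamma$ on smooth vectors for some $\gamma>0$. If $\psi_n$ are almost invariant and $\varphi\in\Smooth_c(G)$ has integral $1$, then the smooth vectors $\psi_n'=U(\varphi)\psi_n$ satisfy $\|\psi'_n\|\to1$ and $\mathrm dU(y)\psi_n'\to0$ for all $y\in\mathcal U_0(\g)$.
\end{lemma}
\begin{proof}
We have $\|U(\exp\xi)\psi-\psi\|\le\|\mathrm dU(\xi)\psi\|$. Every compact subset of $G$ lies in a finite power of the exponential image of the unit ball of $\g$. This gives the first claim. For the second, note that $\|U(\varphi')\psi_n-(\int\varphi')\psi_n\|\to0$ for all $\varphi'\in\Smooth_c(G)$. Moreover, $\mathrm dU(y)U(\varphi)=U(\varphi')$ for a derivative $\varphi'$ of $\varphi$ whose integral against the left Haar measure is $0$.
\end{proof}

\begin{theorem}\label{thm:T}
Let $\mu=0$. The group $G$ has property (T) if and only if \eqref{eq:dirac} holds for all $U$, $\D$ and $\A$ as above for which $\D$ is stable under the orthogonal projection onto the fixed vectors.
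\end{theorem}
\begin{proof}
The space $\D_0$ consists of the fixed vectors in $\D$. If $G$ has property (T), then there are no almost invariant vectors orthogonal to all fixed vectors. So Lemma~\ref{lem:almost} and Proposition~\ref{prop:gap} give \eqref{eq:dirac}.

Otherwise, choose $U$ with almost invariant vectors but without non-zero fixed vectors. Let $\D$ be the space of all smooth vectors and $\A=\mathrm dU(\mathcal U(\g))$. The vector functionals of the $\psi_n'$ from Lemma~\ref{lem:almost} converge to a Dirac state on $\A$. Thus $-1\notin\mathcal R_0$, although $\D_0=0$.
\end{proof}

\subsection{Translations and Amenability}

Let $G$ be connected and unimodular, with regular representations $L$ and $R$ on $\mathrm L^2(G)$. Let $\mathrm{Diff}(G)$ be the algebra of differential operators with smooth coefficients, acting on $\Smooth_c(G)$. Let $\A_0\ne0$ be any unital $^*$-algebra of adjointable operators on a pre-Hilbert space $\D'$. We consider
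\[
\A=\A_0\otimes\mathrm{Diff}(G)\ \text{ on }\ \D'\otimes\Smooth_c(G),\qquad\J(\xi)=1\otimes\I\,\mathrm dL(\xi),\qquad\mu=0 .
\]
Then $\B=\A_0\otimes\mathrm dR(\mathcal U(\g))$. Applying the operators to the constant function $1$ on $G$ defines a surjective unital $^*$-homomorphism $\Phi\colon\B\to\A_0$, whose kernel is $\A_0\otimes\mathrm dR(\mathcal U_0(\g))$.

\begin{theorem}
If $G$ is amenable, then $\Phi\colon\B\to\A_0$ is the reduction of $\A$ at $0$. If $G$ is not amenable, then the reduction is the zero algebra, and $\Phi$ is not even positive.
\end{theorem}
\begin{proof}
First we show $\mathcal K_0=\ker\Phi$. The constraints annihilate constant functions, which gives ``$\subseteq$''. Conversely, $\mathrm dR(\xi)=-\sum_jf_j\,\mathrm dL(\xi_j)$, where $\operatorname{Ad}_g\xi=\sum_jf_j(g)\xi_j$. The functions $f_j$ are invariant under the centre, which gives ``$\supseteq$''. In particular, every $\rho\in\mathcal E_0$ vanishes on $\ker\Phi$, so $\rho(b)=\rho(\Phi(b)\otimes1)$. Hence every $b\in\B_\Her$ with $\Phi(b)\ge0$ lies in $\mathcal R_0$.

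Let $G$ be amenable. Then $G\times G$ has Reiter's property \cite[App.~G.3]{BHV}: there are compactly supported probability densities on $G\times G$ that are almost left invariant in $\mathrm L^1$. Push them forward along $(x,y)\mapsto xy^{-1}$ and take square roots. This gives compactly supported almost invariant vectors for the representation $L\times R$ of $G\times G$. By Lemma~\ref{lem:almost} there are unit vectors $\psi_n\in\Smooth_c(G)$ with $\mathrm d(L\times R)(y)\psi_n\to0$ for all $y\in\mathcal U_0(\g\oplus\g)$.

The space $\mathcal N_0$ is contained in $\A_0\otimes\mathrm d(L\times R)(\mathcal U_0(\g\oplus\g))$. So for a unit vector $\phi\in\D'$ we have $l(\phi\otimes\psi_n)\to0$ for all $l\in\mathcal N_0$. On $\B$, the vector states of $\phi\otimes\psi_n$ converge to $b\mapsto\langle\phi,\Phi(b)\phi\rangle$. By Lemma~\ref{lem:net} this state lies in $\mathcal E_0$. Thus $\mathcal R_0=\{b\in\B_\Her\mid\Phi(b)\ge0\}$, which is the first claim.

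If $G$ is not amenable, then neither $L$ nor $R$ has almost invariant vectors, by the Hulanicki--Reiter theorem \cite[App.~G.3]{BHV}. Lemma~\ref{lem:almost} gives $\sum_j\J(\xi_j)^2\ge\gamma>0$, so $-\gamma\in\mathcal Q_0$ and $\mathcal E_0$ is empty. Likewise $b=-\gamma'-\sum_j1\otimes\mathrm dR(\xi_j)^2$ is positive for some $\gamma'>0$, while $\Phi(b)=-\gamma'$.
\end{proof}

So the failure for non-amenable groups does not come from our choice of definition: no reduction whose projection is positive can be given by $\Phi$. We have not treated non-unimodular groups, where the constraints need a modular correction, cf.\ \cite{GW}.

\section{Reduction of Polynomial Algebras}\label{sec:polynomials}

\subsection{Reductive Groups}

Let $V$ be a finite-dimensional real symplectic vector space, and let $\A$ be its algebra of complex-valued polynomial functions with the pointwise order. Let $G$ be the identity component of a real algebraic subgroup of $\mathrm{Sp}(V)$ that is stable under transposition for some scalar product on $V$. Let $\J$ be the quadratic momentum map, and put $\Zm=\J^{-1}(\mu)$.

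By Theorem~\ref{thm:simple}, the corresponding Weyl algebra has no Dirac state unless $G$ is compact. The classical situation is different. The proof uses minimal vectors, as in Kempf and Ness \cite{KN} and, for real groups, Richardson and Slodowy \cite{RS}.

\begin{theorem}
Let $\mu\in\g^*$ be $G$-invariant. Then $\mu$ is regular, $\Ared$ is the algebra of restrictions of invariant polynomials to $\Zm$ with the pointwise order, and every state on $\Ared$ is the reduction of a Dirac state.
\end{theorem}
\begin{proof}
Let $G_\CC$ be the Zariski closure of $G$ in $\mathrm{GL}(V_\CC)$. It is a connected reductive group with $\B=\CC[V_\CC]^{G_\CC}$. Consider the closed cone
\[
\mathcal M=\{\,v\in V\mid\langle\xi v,v\rangle=0\text{ for all }\xi\in\g\,\}.
\]
A vector of least norm in the closure of a $G$-orbit lies in $\mathcal M$. So an invariant polynomial that is non-negative on $\mathcal M$ is non-negative on $V$.

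For $v\in\mathcal M$ the orbit $G_\CC v$ is closed, by the Kempf--Ness theorem. Invariant polynomials separate closed orbits. So for $v\ne0$ some homogeneous invariant of positive degree does not vanish at $v$. By compactness of the unit sphere in $\mathcal M$, there is a homogeneous $y\in\B_\Her$ of some degree $2n>0$ with $y(v)\ge|v|^{2n}$ on $\mathcal M$. Hence every real polynomial is bounded above on $\mathcal M$ by an invariant one.

Let $\rho\in\Em$. By the extension theorem of M.~Riesz, $\rho$ extends to a functional on $\A$ that is non-negative on all polynomials that are non-negative on $\mathcal M$. By Haviland's theorem \cite{Hav}, this functional is given by a probability measure $\nu$ on $\mathcal M$. Since $\rho(k^*k)=0$, every $k\in\Km$ vanishes on the support of $\nu$.

Let $v\in\mathcal M\setminus\Zm$. The ideal $\mathcal L\subseteq\A$ generated by the constraints is $G_\CC$-stable, because $\mu$ is invariant. Its zero set in $V_\CC$ is therefore disjoint from the closed orbit $G_\CC v$. By Hilbert's Nullstellensatz, some $l\in\mathcal L$ equals $1$ on this orbit. The Reynolds operator of $G_\CC$ maps $l$ to an element $k\in\B\cap\mathcal L$ with $k(v)=1$. Write $k=\sum_ja_jc_{\xi_j}$ and apply the Reynolds operator of the connected centre of $G_\CC$. This operator fixes $k$ and is linear over $\A^\z$, which contains the $c_{\xi_j}$. So we may assume $a_j\in\A^\z$. Thus $k\in\Km$, and $v$ is not in the support of $\nu$.

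Hence $\nu$ is supported in $\Zm$ and is a Dirac state extending $\rho$. It follows that $\Rm$ consists of the invariants that are non-negative on $\Zm$. Regularity follows from Theorem~\ref{thm:regular} and Example~\ref{ex:geometric}(b).
\end{proof}

We do not treat non-invariant momenta for non-compact $G$. For compact $G$, all momenta are covered by Corollary~\ref{cor:main}.

\subsection{Momenta That Are Not Regular}

In both examples below $\g=\RR$, $\mu=0$ and $\A$ is commutative. By Proposition~\ref{prop:compare} they are also examples for the reduction of \cite{SS1}. The first shows that Fermat's rule cannot be omitted from Theorem~\ref{thm:regular}.

\begin{example}\label{ex:fermat}
Let $\A=\CC[q,p,t]$ with Hermitian generators, with $\{q,p\}=1$, and with $t$ Poisson-central. Order $\A$ pointwise on the compact set $\{q^2+p^2\le t\le1\}$, and let $\J(1)=t$. Then $\A$ is Archimedean, the action is trivial, and the identity is an averaging operator.

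A state that vanishes on $t^2$ vanishes on $t$, and hence on $q^2+p^2$. So $\mathcal E_0$ consists of the evaluation at the origin alone. Now $q\in\mathcal V_0$ but $\{q,p\}=1\notin\mathcal V_0$, so $0$ is not regular. By Theorem~\ref{thm:existence}, $\Ared$ has no states. It is the zero algebra, although a Dirac state exists.
\end{example}

The second example shows that the assumption on Dirac states cannot be omitted either, even on a smooth affine symplectic variety.

\begin{example}
Let $M=\{(q,p,\tau,w)\in\RR^4\mid w\ne0\}$, and let $\A=\CC[q,p,\tau,w,w^{-1}]$ with the pointwise order. Put
\[
t=q^2+p^2+\tau^2+w^2 .
\]
The functions $q,p,\tau,t$ are local coordinates near every point of $M$. We declare them to be Darboux coordinates, with $\{q,p\}=\{\tau,t\}=1$. In these coordinates the partial derivatives of $w$ are $-q/w$, $-p/w$, $-\tau/w$ and $1/(2w)$. So $\A$ is closed under the bracket. It is the algebra of polynomial functions on the real algebraic set $\{ww'=1\}\subseteq\RR^5$, so it is geometric by Example~\ref{ex:geometric}(b).

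Let $\J(1)=t$. In the original coordinates, $\{\cdot,t\}=w^{-1}D$ with $D=w\partial_\tau-\tau\partial_w$. Suppose that $D(f/w^n)=0$ for a polynomial $f$ and some $n\ge1$. Then $wDf+n\tau f=0$, so $w$ divides $f$. Hence all invariants are polynomials. They are invariant under rotations of the $(\tau,w)$-plane, so $\B=\CC[q,p,t]$.

The order on $\B$ is the pointwise order on $\{t>q^2+p^2\}$, or equivalently on the closure of this set. As in Example~\ref{ex:fermat}, $\mathcal E_0$ consists of the evaluation at $q=p=t=0$ alone, and $0$ is not regular.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACG} J.~M. Arms, R.~H. Cushman, M.~J. Gotay, \emph{A universal reduction procedure for Hamiltonian group actions}, in: The Geometry of Hamiltonian Systems, MSRI Publ. 22, Springer, 1991, 33--51.

\bibitem{BCJ} M.~E.~B. Bekka, P.-A. Cherix, P. Jolissaint, \emph{Kazhdan constants associated with Laplacian on connected Lie groups}, J. Lie Theory 8 (1998), 95--110.

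\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{Bon} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{BHW} M. Bordemann, H.-C. Herbig, S. Waldmann, \emph{BRST cohomology and phase space reduction in deformation quantization}, Comm. Math. Phys. 210 (2000), 107--144.

\bibitem{FL} D.~R. Farkas, G. Letzter, \emph{Ring theory from symplectic geometry}, J. Pure Appl. Algebra 125 (1998), 155--190.

\bibitem{GM} D. Giulini, D. Marolf, \emph{A uniqueness theorem for constraint quantization}, Class. Quantum Grav. 16 (1999), 2489--2505.

\bibitem{GH} H. Grundling, C.~A. Hurst, \emph{Algebraic quantization of systems with a gauge degeneracy}, Comm. Math. Phys. 98 (1985), 369--390.

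\bibitem{GW} S. Gutt, S. Waldmann, \emph{Involutions and representations for reduced quantum algebras}, Adv. Math. 224 (2010), 2583--2644.

\bibitem{Hav} E.~K. Haviland, \emph{On the momentum problem for distribution functions in more than one dimension II}, Amer. J. Math. 58 (1936), 164--168.

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Lan} N.~P. Landsman, \emph{Rieffel induction as generalized quantum Marsden--Weinstein reduction}, J. Geom. Phys. 15 (1995), 285--319.

\bibitem{Ler} E. Lerman, \emph{Poisson $C^\infty$-schemes}, arXiv:2507.18621.

\bibitem{OR} J.-P. Ortega, T.~S. Ratiu, \emph{Momentum Maps and Hamiltonian Reduction}, Birkh\"auser, 2004.

\bibitem{RS} R.~W. Richardson, P.~J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990), 409--429.

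\bibitem{Sch} H.~H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem{SS1} P. Schmitt, M. Sch\"otz, \emph{Symmetry reduction of states I}, J. Noncommut. Geom. 18 (2024), 501--545; arXiv:2107.04900.

\bibitem{SS2} P. Schmitt, M. Sch\"otz, \emph{Symmetry reduction of states II: A non-commutative Positivstellensatz for $\mathbb{CP}^n$}, arXiv:2110.03437.

\bibitem{SW} J. \'Sniatycki, A. Weinstein, \emph{Reduction and quantization for singular momentum mappings}, Lett. Math. Phys. 7 (1983), 155--161.

\end{thebibliography}

\end{document}
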